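\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\QED}{{\em Q.E.D.}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\def\ad{{\mathrm{ad}}}
\def\Ad{{\mathrm{Ad}}}
\def\ev{{\mathrm{ev}}}
\def\id{{\mathrm{id}}}
\def\Lie{{\mathrm{Lie}}}
\def\trdeg{{\mathrm{trdeg}\,}}
\def\rd{{\mathrm{d}}}
\def\ri{{\mathrm{i}}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cZ{{\mathcal Z}}
\def\bC{{\mathbb C}}
\def\bE{{\mathbb E}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}

\begin{document}

\vspace*{0.5cm}
\begin{center}
{\Large \bf All spin Calogero models obtained from dynamical $r$-matrices
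are reductions of free motion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2cm}

\begin{abstract}
We prove that the spin Calogero model attached by the construction of Li and Xu to an
arbitrary classical dynamical $r$-matrix, with or without spectral parameter, is a
Hamiltonian reduction of free motion. This answers a question of Feh\'er and Pusztai, who
treated non-degenerate $r$-matrices without spectral parameter on Abelian self-dual
subalgebras. Here the Lie algebra, the subalgebra and the spin orbit are arbitrary, and
no non-degeneracy is assumed. The free particle moves on a manifold equipped with a local
diffeomorphism into a Lie group, and the symmetry group is constructed by integrating a
distribution defined by the $r$-matrix. The Lie group is finite-dimensional in the
absence of a spectral parameter and is a loop group otherwise. We also prove that infinite
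dimension cannot be avoided in general: no trajectory of a spinless elliptic Calogero
model with non-constant potential energy arises by the projection method from a
finite-dimensional symmetric space, and the elliptic spin models also have trajectories
that do not so arise.
\end{abstract}

\newpage

\section{Introduction}

Two methods account for much of what is known about the classical integrability of
Calogero type systems. The first, due to Olshanetsky and Perelomov \cite{OP} and to
Kazhdan, Kostant and Sternberg \cite{KKS}, obtains the particle trajectories by projecting
geodesics to the space of orbits of a symmetry group. The second starts from a solution of
the classical dynamical Yang-Baxter equation (CDYBE) \cite{Feld,EV}. Building on
calculations of Avan, Babelon and Billey \cite{ABB}, Li and Xu \cite{LiXu,Li1} showed that
every such solution defines a spin Calogero model with a Lax representation and commuting
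Hamiltonians. A direct account for arbitrary Lie algebras and subalgebras is given in
\cite{Varna}.

Feh\'er and Pusztai \cite{FP} connected the two methods for a class of $r$-matrices without
spectral parameter, defined on an Abelian self-dual subalgebra $\K$ of a self-dual Lie
algebra $\G$ and invertible on $\K^\perp$. They proved that the quasi-triangular members of
this class are the Alekseev-Meinrenken $r$-matrices \cite{AM}, and that the equations of
motion are projections of the geodesic equation on the group $G$. For compact simple $G$
they identified the phase space with a reduction of an open subset of $T^*G$ by twisted
conjugations, extending a result of Reshetikhin \cite{Res}. In Section 6 of \cite{FP} they
asked whether the models of {\em all} solutions of the CDYBE, including the spectral
parameter dependent ones, are Hamiltonian reductions of obviously integrable systems.

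Reduction pictures are known for many particular families. Finite-dimensional ones can be
found in \cite{Hoch,FP07,FP15}, and elliptic models were derived from current algebras and
Hitchin systems in \cite{GN,Nekr}. More recently, Abedin \cite{Abe} obtained dynamical
$r$-matrices for Hitchin systems from their loop group description. In these works the
symmetry is given at the outset and the model is the result of the reduction. The question
of \cite{FP} requires one to find the symmetry from an unspecified $r$-matrix, and to our
knowledge it has remained open.

The purpose of this paper is to answer it affirmatively. The free system that we use lives on
a Lie group $B$, which depends only on $\G$ and on the symmetric part, or the residue, of the
$r$-matrix. In the quasi-triangular case $B$ is $G$ or its loop group. From the $r$-matrix we
construct a group $\Gamma$ of symmetries of $B$ and an equivariant local diffeomorphism
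$\hat B\to B$, which takes the place of the open subset of $G$ used in \cite{FP}. We then
show that, for every coadjoint orbit $\cO$, the reduction of $T^*\hat B\times\cO$ by $\Gamma$
is the spin Calogero model, together with its Poisson brackets and all the commuting
Hamiltonians provided by the Lax operator. The identification is global and includes the
singular points. It does not use any classification of $r$-matrices.

For constant $r$-matrices, the reduction is a version of the one that underlies the
factorization method of Reyman and Semenov-Tian-Shansky \cite{RSTS}. The distribution that we
integrate is a form of the Dirac structure of Liu and Xu \cite{LiuXu}. The Lie algebra of
$\Gamma$ generalizes the Lagrangian subalgebras that were related to dynamical $r$-matrices in
\cite{LiuXu,Lu,KS}, and the semidirect product containing $\Gamma$ is a known model of the
double, used for example in \cite{Alv}. Our solution algorithm is akin to Li's
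factorization on Lie groupoids \cite{Li1,Li2}. What we add to these works is the realization
of the models as Hamiltonian reductions.

Section 2 recalls the models and brings them to a common form. In Section 3 we construct
$\Gamma$ and $\hat B$ and solve the equations of motion by projection. Section 4 deals with
the symplectic structure, and Section 5 gives examples. In Section 6 we prove that the elliptic
models admit no finite-dimensional projection method. The scope of the results is discussed in
Section 7, and two lemmas are proved in the appendices. The main results are Proposition
\ref{P3} in Section 4, together with Proposition \ref{P2} in Section 3, and the impossibility
statement of Proposition \ref{P4} in Section 6.

\section{The models associated with dynamical $r$-matrices}

Let $G$ be a connected, finite-dimensional, real or complex Lie group with Lie algebra $\G$.
All maps are smooth or holomorphic accordingly. Let $\K\subset\G$ be {\em any} subalgebra, $K$
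the corresponding connected Lie subgroup (not necessarily closed), and $U\subset\K^*$ a
connected, open, $K$-invariant set. Adjoint and coadjoint actions are denoted by a dot and dual
pairings by $\langle\ ,\ \rangle$. Thus
\be
\langle u\cdot X,u'\rangle=\langle X,[u',u]\rangle,\qquad
\langle\kappa\cdot q,\kappa'\rangle=-\langle\kappa'\cdot q,\kappa\rangle
\label{coad}\ee
for $u,u'\in\G$, $X\in\G^*$, $\kappa,\kappa'\in\K$ and $q\in\K^*$. We write $\bar X\in\K^*$ for
the restriction of $X$ to $\K$. A Lie algebra is self-dual if it carries a non-degenerate
invariant scalar product, which is then used to identify it with its dual. A subalgebra is
self-dual if the scalar product stays non-degenerate on it.

We regard $r\in\G\otimes\G$ as an operator $\G^*\to\G$ by contracting the second factor, and
denote its transpose by $r^*$. An expression such as $rX\cdot Y$ means $(rX)\cdot Y$. If $r$
depends on $q\in U$, then $\nabla_v r$ is its derivative along $v\in\K^*$, and
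$\langle X,(\nabla r)Y\rangle\in\K$ is the differential of the function $\langle X,rY\rangle$.
With $z_{ij}=z_i-z_j$, the CDYBE reads
\be
\begin{split}
&[r(z_{12})X,r(z_{13})Y]+r(z_{12})\bigl(r(z_{23})Y\cdot X\bigr)
+r(z_{13})\bigl(r(z_{23})^*X\cdot Y\bigr)\\
&\quad+\langle X,(\nabla r(z_{23}))Y\rangle+(\nabla_{\bar Y}r(z_{12}))X
-(\nabla_{\bar X}r(z_{13}))Y=0\qquad\forall X,Y\in\G^*.
\end{split}
\label{CDYBE}\ee
The arguments $z_{ij}$ are omitted if there is no spectral parameter. By a {\em dynamical
$r$-matrix} we mean a $K$-equivariant solution on $U$ of one of the following types, where
$C:\G^*\to\G$ is any constant, symmetric, $G$-equivariant operator, possibly zero.
\begin{itemize}
\item[(I)] There is no spectral parameter and $r+r^*=C$.
\item[(II)] The group $G$ is complex, $r(q,z)^*=-r(q,-z)$ and $r(q,z)=C/z+\rho(q,z)$, with
$\rho$ holomorphic for $q\in U$, $|z|<3\epsilon$, for some $\epsilon>0$.
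\item[(III)] The Lie algebra $\G$ is real and self-dual, there is no spectral parameter, and
$r=R+\frac{\ri}{2}\id$ with a real antisymmetric $R$. In this case we take $G$ to be a
subgroup of a connected complex Lie group $G_\bC$ with Lie algebra $\G_\bC=\G+\ri\G$.
\end{itemize}
Types (I) and (II) are the notions used in \cite{EV,LiXu,Varna}; a meromorphic $r$-matrix is to
be restricted to a domain where it has the stated form. The version of the CDYBE in \cite{FP} is
the equation for $r=R+\frac{\nu}{2}\id$ on a self-dual $\G$. Up to rescaling, the coupling $\nu$
is $0$, $1$ or, for real $\G$, $\ri$. We include type (III) in order to cover the last case.

Fix a coadjoint orbit $\cO\subset\G^*$. The model of Li and Xu is defined on
\be
\M=T^*U\times\cO=U\times\K\times\cO=\{(q,p,\xi)\},\qquad
\omega=\rd\langle \rd q,p\rangle+\omega^\cO,
\ee
where $\omega^\cO(u\cdot\xi,u'\cdot\xi)=-\langle\xi,[u,u']\rangle$. Our conventions are
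$\omega(X_f,\,\cdot\,)=-\rd f$ and $\{f',f\}=\rd f'(X_f)$. The Lax operator and the momentum map
of the $K$-action are
\be
L=p-r(q)\xi\quad\hbox{or}\quad L(z)=p-r(q,z)\xi,\qquad\qquad \chi=\bar\xi-p\cdot q.
\label{Lchi}\ee
The phase space of the model is $\M_{\chi=0}/K$, and its Hamiltonians are the invariant
functions of $L$.

To treat the three types together, we introduce a Lie algebra $\A$ in which $L$ takes its
values, a space $\B$ in non-degenerate duality with $\A$, and a subalgebra $\A_+$ with
$\G\subset\A_+\subset\A$. The corresponding connected groups are $G\subset A_+\subset A$. We
also need a homomorphism $\ev:A_+\to G$ that is the identity on $G$, and a linear map
$\G^*\ni\xi\mapsto\hat\xi\in\B$.
\begin{itemize}
\item[(I)] We put $A=A_+=G$, $\B=\G^*$, $\ev=\id$ and $\hat\xi=\xi$.
\item[(II)] The elements of $\A$ and $\B$ are the loops of Sobolev class $H^1$ on the circle
$|z|=\epsilon$ with values in $\G$ and $\G^*$. They are paired by
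$\frac{1}{2\pi\ri}\oint\langle X(z),u(z)\rangle\rd z$, and $C$ acts pointwise. The group $A$ is
the identity component of the Banach Lie group of $H^1$ loops in $G$ (see \cite{PS}). The loops
in $\A_+$ are those that extend holomorphically to the disc, $\ev$ is evaluation at $z=0$, and
$\hat\xi(z)=\xi/z$.
\item[(III)] We put $A=G_\bC$, regarded as a real group, and $\B=\A=\G_\bC$. The pairing is twice
the imaginary part of the complex bilinear scalar product. Moreover $A_+=G$, $\ev=\id$,
$\hat\xi=\frac{\ri}{2}\xi$, and we set $C:=\id:\B\to\A$.
\end{itemize}
In each case $A$ acts on $\B$ by the coadjoint action, $C:\B\to\A$ is symmetric and
$A$-equivariant, the map $\xi\mapsto\hat\xi$ is $G$-equivariant, and
\be
\langle\hat\xi,u\rangle=\langle\xi,\ev(u)\rangle\qquad\forall u\in\A_+ .
\label{hat}\ee
In particular, the restriction map $\B\ni Y\mapsto\bar Y\in\K^*$ sends $\hat\xi$ to $\bar\xi$
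and is surjective.

\begin{lem}\label{L1}
Every dynamical $r$-matrix determines bounded operators $R_\pm(q):\B\to\A$, depending
$K$-equivariantly on $q\in U$, such that $L=p-R_+\hat\xi$ and
\be
R_+-R_-=C,\qquad \langle X,R_+Y\rangle=-\langle Y,R_-X\rangle,\qquad R_-\B\subset\A_+ .
\label{Rpm}\ee
Write $\nabla R$ for their common derivative and put, for $X,Y\in\B$,
\be
Z=R_-X\cdot Y-R_+Y\cdot X,\qquad
\Delta=\langle X,(\nabla R)Y\rangle+(\nabla_{\bar Y}R)X-(\nabla_{\bar X}R)Y.
\label{ZD}\ee
Then
\begin{gather}
[R_-X,R_+Y]-R_+(R_-X\cdot Y)+R_-(R_+Y\cdot X)+\Delta=0,\label{mixed}\\
[R_\pm X,R_\pm Y]-R_\pm Z+\Delta=0.\label{pure}
\end{gather}
\end{lem}

For type (I) one simply has $R_+=r$ and $R_-=-r^*$. The passage to the loop algebra for type (II)
follows \cite{LiXu}. The proof is given in Appendix A. Infinitesimally, the equivariance says that
\be
(\nabla_{\kappa\cdot q}R)Y=[\kappa,R_\pm Y]-R_\pm(\kappa\cdot Y)\qquad\forall\kappa\in\K.
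\label{equiv}\ee

From now on $h$ denotes any $A$-invariant function on $\A$ that has a smooth gradient
$\nabla h:\A\to\B$. Invariance gives $J\cdot\nabla h(J)=0$ for all $J\in\A$. For type (II) the
basic examples are
\be
h(J)=\frac{1}{2\pi\ri}\oint f(J(z))z^m\rd z,\qquad \nabla h(J)(z)=z^m(\nabla f)(J(z)),
\label{hloop}\ee
with an invariant polynomial $f$ on $\G$ and $m\in\mathbb Z$. If $\G$ is self-dual, the spin
Calogero Hamiltonian proper comes from $f(J)=\frac12\langle J,J\rangle$. One takes $h=f$ for type
(I), formula (\ref{hloop}) with $m=-1$ for type (II), and the real part of the complex extension
of $f$ for type (III). We call this $h$ the {\em quadratic Hamiltonian}.

\begin{prop}[\cite{LiXu,Li1,Varna}]\label{P1}
On $\M_{\chi=0}$ the flow of $h\circ L$ satisfies
\be
\dot q=\bar V,\qquad \dot\xi=\ev(R_-V)\cdot\xi,\qquad \dot L=[R_-V,L],
\qquad\hbox{where}\quad V=\nabla h(L).
\label{Lax}\ee
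\end{prop}

We recall the verification in the present notation. By (\ref{hat}) and (\ref{Rpm}), Hamilton's
equations consist of the first two formulae and $\dot p=\langle V,(\nabla R)\hat\xi\rangle$. The
time derivative of $\hat\xi$ differs from $R_-V\cdot\hat\xi$ by an element that annihilates
$\A_+$, and $R_+$ vanishes on such elements by (\ref{Rpm}). Using (\ref{mixed}) with $X=V$ and
$Y=\hat\xi$, we obtain
\be
\begin{split}
\dot L&=\langle V,(\nabla R)\hat\xi\rangle-(\nabla_{\bar V}R)\hat\xi-R_+(R_-V\cdot\hat\xi)\\
&=-[R_-V,R_+\hat\xi]-R_-(R_+\hat\xi\cdot V)-(\nabla_{\bar\xi}R)V.
\end{split}
\ee
Now $R_+\hat\xi\cdot V=p\cdot V$ because $L\cdot V=0$, and $\bar\xi=p\cdot q$ because $\chi=0$. By
(\ref{equiv}) the last two terms add up to $[R_-V,p]$, which gives (\ref{Lax}).

\section{The symmetry group and the projection of free motion}

We first describe the free system. The symmetry and equivariance of $C$ imply that
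$CX\cdot Y=-CY\cdot X$, and that $\A$ acts on $\B$ by derivations of the operation
\be
[X,Y]_\B:=CX\cdot Y .
\label{bracket}\ee
Hence (\ref{bracket}) is a Lie bracket. Let $B$ be a connected Lie group with Lie algebra $\B$, to
which the action of $A$ lifts as an action by automorphisms, $x\mapsto a\cdot x$. For type (I) the
simply connected group will always do. If $\G$ is self-dual, one may take $B=G$ when $C=\id$ and
the vector group $B=\G$ when $C=0$. For type (II) we take the identity component of the $H^1$ loop
group of the group just described, and for type (III) we take $B=G_\bC$.

Let $\vartheta=\rd x\,x^{-1}$ be the right-invariant Maurer-Cartan form of $B$, and set
\be
T^*B=B\times\A=\{(x,J)\}\quad\hbox{with symplectic form}\quad \rd\langle\vartheta,J\rangle.
\ee
For type (II) this means that only covectors of class $H^1$ are admitted, and the form is weakly
non-degenerate. The Hamiltonian $h(J)$ generates the equations $\dot xx^{-1}=\nabla h(J)$ and
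$\dot J=[C\nabla h(J),J]=-C(J\cdot\nabla h(J))=0$. Their solution is the {\em free motion}
\be
x(t)=e^{t\nabla h(J)}x(0),\qquad J=\hbox{constant}.
\label{free}\ee
For the quadratic Hamiltonian these curves are the geodesics of a bi-invariant metric on $B$.

The free system is invariant under the semidirect product $D$ of $A_+$ and $B$. We write its
elements as $g=(a,b)$, and its product and action are
\be
(a,b)(a',b')=\bigl(aa',b\,(a\cdot b')\bigr),\qquad
(a,b):(x,J)\mapsto\bigl((a\cdot x)b^{-1},a\cdot J\bigr).
\label{Dact}\ee
Its Lie algebra is $\A_+\oplus\B$ with the bracket
\be
[(u,X),(u',Y)]=\bigl([u,u'],\,u\cdot Y-u'\cdot X+CX\cdot Y\bigr).
\label{Dbr}\ee
Note that $g$ pulls $\vartheta$ back to $a\cdot\vartheta$, and that the vector field generated by
$(u,Y)$ equals $-Y$ at the unit element $e\in B$. We embed $K$ into $D$ by $k\mapsto(k,e)$.

The symmetry group of the reduction will be a subgroup of $D$. To find it, consider the following
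vector fields on $U\times D$, labeled by $\kappa\in\K$ and $Y\in\B$:
\be
v_\kappa(q,g)=\bigl(\kappa\cdot q,\,(\kappa,0)g\bigr),\qquad
w_Y(q,g)=\bigl(\bar Y,\,(R_-(q)Y,Y)g\bigr).
\label{vw}\ee
At every point, $(\kappa,Y)\mapsto v_\kappa+w_Y$ is an isomorphism onto a closed, complemented
subspace of the tangent space. These subspaces form a subbundle $E$.

\begin{lem}\label{L2}
The distribution $E$ is involutive.
\end{lem}

This is essentially the integrability of the Dirac structure of \cite{LiuXu}, and it can be checked
directly. The $v_\kappa$ generate the action $k(q,g)=(k\cdot q,kg)$ of $K$. By equivariance this
action maps $w_Y$ to $w_{k\cdot Y}$, and so it preserves $E$. It remains to consider
$[w_X,w_Y]$. We claim that
\be
[w_X,w_Y]=v_\kappa-w_Z\quad\hbox{with}\quad\kappa=\langle X,(\nabla R)Y\rangle
\label{ww}\ee
and with $Z$ from (\ref{ZD}). By (\ref{Dbr}), the $D$-component of the left-hand side is the right
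translate of
\[
\bigl((\nabla_{\bar X}R)Y-(\nabla_{\bar Y}R)X-[R_-X,R_-Y],\,-Z\bigr),
\]
which equals $(\kappa-R_-Z,-Z)$ by (\ref{pure}). Its $U$-component is zero, so we need
$\kappa\cdot q=\bar Z$. For any $\kappa'\in\K$, equations (\ref{coad}), (\ref{equiv}) and
(\ref{Rpm}) give
\[
\langle\kappa\cdot q,\kappa'\rangle=-\langle X,(\nabla_{\kappa'\cdot q}R)Y\rangle
=-\langle X,[\kappa',R_+Y]\rangle-\langle\kappa'\cdot Y,R_-X\rangle=\langle Z,\kappa'\rangle .
\]
This proves (\ref{ww}) and the lemma.

The Frobenius theorem, which holds for Banach manifolds \cite[Ch.~VI]{Lang}, now provides a
foliation of $U\times D$. We fix one of its leaves, $F$, with its own manifold topology, and define
\be
\Gamma:=\{\gamma\in D\mid F\gamma=F\},\qquad \phi:F\to B,\quad\phi(q,g):=g^{-1}(e),
\ee
where $D$ acts on $U\times D$ by right translations of the second factor. The group $\Gamma$ acts
on $F$ by $(q,g)\mapsto(q,g\gamma^{-1})$. This commutes with the action of $K$, which preserves $F$
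because $K$ is connected and its generators lie in $E$. The map $\phi$ is $K$-invariant and
$\Gamma$-equivariant.

Every tangent vector of $F$ is uniquely of the form $v_\kappa+w_Y$. Its coefficients $\kappa$ and $Y$
define 1-forms $\varkappa$ and $\beta$ on $F$ with values in $\K$ and $\B$. From (\ref{vw}) and the
remark after (\ref{Dbr}) we read off that
\be
\rd q=\varkappa\cdot q+\bar\beta,\qquad \rd a\,a^{-1}=\varkappa+R_-\beta,\qquad
\phi^*\vartheta=a^{-1}\cdot\beta .
\label{forms}\ee

\begin{lem}\label{L3}
{\rm (a)} The group $\Gamma$ is a Lie subgroup of $D$, not necessarily closed or connected, and
$F\to U$ is a principal $\Gamma$-bundle. For every $(q,g)\in F$ one has
$\Ad_g\Lie(\Gamma)=\cL(q)$, where
\be
\cL(q)=\{(\kappa+R_-(q)Y,\,Y)\mid\kappa\in\K,\ Y\in\B,\ \kappa\cdot q+\bar Y=0\}.
\label{Lq}\ee
{\rm (b)} The orbit space $\hat B:=F/K$ is a connected Hausdorff manifold, $F\to\hat B$ is a principal
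$K$-bundle, and $\phi$ induces a $\Gamma$-equivariant local diffeomorphism $\hat B\to B$.
\end{lem}

The proof is given in Appendix B. We can now solve the model by projection.

\begin{prop}\label{P2}
Take a solution of the equations of motion of $h\circ L$ on $\M_{\chi=0}$, and a point
$(q(0),g_0)\in F$ with $g_0=(a_0,b_0)$. Put
\be
J=a_0^{-1}\cdot L(0),\qquad\eta=\ev(a_0)^{-1}\cdot\xi(0),\qquad
x(t)=e^{t\nabla h(J)}\phi(q(0),g_0),
\ee
where $L(0)$ is the initial value of $L$. As long as the solution exists, the free trajectory $x(t)$
has a lift to $F$ starting at $(q(0),g_0)$. For any such lift $(q(t),g(t))$, the formulae
\be
\xi(t)=\ev(a(t))\cdot\eta,\qquad p(t)=a(t)\cdot J+R_+(q(t))\hat\xi(t)
\label{sol}\ee
together with $q(t)$ reproduce the solution up to the action of a time dependent element of $K$.
\end{prop}

To see this, let $V(t)=\nabla h(L(t))$ along the solution and solve $\dot gg^{-1}=(R_-V,V)$ with
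$g(0)=g_0$. Since $\dot q=\bar V$, the curve $(q(t),g(t))$ has velocity $w_V$ and stays in $F$. By
(\ref{Lax}), both $a^{-1}\cdot L$ and $\ev(a)^{-1}\cdot\xi$ are constant along it, which is
(\ref{sol}). By (\ref{forms}), its image in $B$ satisfies
$\dot xx^{-1}=a^{-1}\cdot V=\nabla h(J)$, so it is a lift of $x(t)$. Any other lift with the same
initial point has the same image in $\hat B$, by Lemma \ref{L3}(b). It therefore differs from this one
by the action of a $K$-valued function, and the proposition follows.

\section{Reduction of $T^*\hat B$ by the group $\Gamma$}

We next show that this projection is a Hamiltonian reduction. The form $\vartheta$ and the free system
pull back from $B$ to $\hat B$. We add a spin variable, which stays constant during the free motion,
and consider
\be
\cP=T^*\hat B\times\cO=\hat B\times\A\times\cO=\{(\hat x,J,\eta)\},\qquad
\Omega=\rd\langle\vartheta,J\rangle+\omega^\cO .
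\ee
An element $\gamma=(a,b)$ of $\Gamma$ acts by
$(\hat x,J,\eta)\mapsto(\gamma\hat x,\,a\cdot J,\,\ev(a)\cdot\eta)$. In the same way the whole group $D$
acts on $T^*B\times\cO$. The standard equivariant momentum map $\Psi$ of this $D$-action is determined by
its values over $e\in B$,
\be
\Psi(e,J,\eta)(u,Y)=\langle\hat\eta,u\rangle-\langle Y,J\rangle .
\label{Psi}\ee
The momentum map $\psi$ of the $\Gamma$-action is obtained by pulling $\Psi$ back to $\cP$ and restricting
it to $\Lie(\Gamma)$.

The two phase spaces will be compared by means of the manifold $\cZ=F\times\K\times\cO$ and the maps
$\pi:\cZ\to\M$ and $\Phi:\cZ\to\cP$ given by
\be
\pi(q,g,p,\xi)=(q,p,\xi),\qquad
\Phi(q,g,p,\xi)=\bigl([q,g],\ a^{-1}\cdot L(q,p,\xi),\ \ev(a)^{-1}\cdot\xi\bigr).
\label{maps}\ee
Here $[q,g]\in\hat B$ is the $K$-orbit of $(q,g)$. The group $K$ acts on all three factors of $\cZ$, and
$\Gamma$ acts on $F$ only. The map $\pi$ is a $K$-equivariant principal $\Gamma$-bundle, while $\Phi$ is
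$K$-invariant and $\Gamma$-equivariant. Every $\Gamma$-invariant function $f$ on $\cP$ therefore defines a
$K$-invariant function $f_\M$ on $\M$ by $f\circ\Phi=f_\M\circ\pi$.

\begin{prop}\label{P3}
For every dynamical $r$-matrix of type {\rm (I)}, {\rm (II)} or {\rm (III)} and every coadjoint orbit
$\cO$, the spin Calogero model is the Hamiltonian reduction of the free system on $\cP$ by $\Gamma$ at
$\psi=0$. More precisely, the following statements hold.
\begin{itemize}
\item[{\rm (i)}] The map $\Phi$ is a principal $K$-bundle over a submanifold of $\cP$ that contains
$\cP_{\psi=0}$, and $\Phi^{-1}(\cP_{\psi=0})=\pi^{-1}(\M_{\chi=0})$. Hence the maps (\ref{maps}) induce a
homeomorphism
\be
(T^*\hat B\times\cO)_{\psi=0}/\Gamma\ \simeq\ (T^*U\times\cO)_{\chi=0}/K .
\label{main}\ee
\item[{\rm (ii)}] One has $\Phi^*\Omega=\pi^*\omega-\rd\langle\chi,\varkappa\rangle$. In particular, the two
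symplectic forms have the same pull-back to every submanifold of $\pi^{-1}(\M_{\chi=0})$.
\item[{\rm (iii)}] If $f$ and $f'$ are $\Gamma$-invariant functions on $\cP$ possessing Hamiltonian vector
fields (which is automatic for types {\rm (I)} and {\rm (III)}), then $\{f',f\}_\M=\{f'_\M,f_\M\}$ at every
point of $\M_{\chi=0}$, singular or not.
\item[{\rm (iv)}] Every free Hamiltonian $f=h(J)$ gives $f_\M=h\circ L$, and (\ref{main}) maps the
reduced free motion to the motion generated by $h\circ L$.
\end{itemize}
\end{prop}

We begin the proof by extending $\Phi$ to the map
\be
\tilde\Phi:F\times\A\times\cO\to\cP,\qquad
(q,g,J',\xi)\mapsto\bigl([q,g],\,a^{-1}\cdot J',\,\ev(a)^{-1}\cdot\xi\bigr).
\ee
By Lemma \ref{L3}(b), this is a principal bundle for the diagonal action of $K$. Setting $J'=L(q,p,\xi)$
embeds $\cZ$ as the $K$-invariant closed submanifold on which $J'+R_+(q)\hat\xi\in\K$. Thus $\Phi$ is a
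principal $K$-bundle over a submanifold of $\cP$.

To solve the constraint, note that $\tilde\Phi(q,g,J',\xi)$ lies over the point $g^{-1}(e,J',\xi)$ of
$T^*B\times\cO$. By the equivariance of $\Psi$ and Lemma \ref{L3}(a), $\psi$ vanishes there if and only if
$\Psi(e,J',\xi)$ annihilates $\cL(q)$. In view of (\ref{Psi}) and (\ref{Rpm}), this says that the linear
functional
\be
(\kappa,Y)\mapsto\langle Y,J'+R_+\hat\xi\rangle-\langle\bar\xi,\kappa\rangle
\ee
vanishes on the kernel of the map $(\kappa,Y)\mapsto\kappa\cdot q+\bar Y$. That map is onto the
finite-dimensional space $\K^*$. The condition is therefore equivalent to the existence of an element
$p\in\K$ such that
\be
\langle Y,J'+R_+\hat\xi\rangle-\langle\bar\xi,\kappa\rangle=\langle\kappa\cdot q+\bar Y,p\rangle
=\langle Y,p\rangle-\langle p\cdot q,\kappa\rangle\qquad\forall\kappa\in\K,\ Y\in\B .
\ee
Comparing the coefficients of $Y$ and $\kappa$, we find
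\be
J'=p-R_+(q)\hat\xi\qquad\hbox{and}\qquad\bar\xi=p\cdot q .
\ee
So the single condition $\psi=0$ produces both the Lax operator and the constraint $\chi=0$, with $p$ in
the role of a Lagrange multiplier. Both sides of (\ref{main}) are now identified with
$\pi^{-1}(\M_{\chi=0})/(K\times\Gamma)$, which proves (i).

For (ii) we use the standard fact that the map $G\times\cO\ni(s,\xi)\mapsto s^{-1}\cdot\xi$ pulls
$\omega^\cO$ back to $\omega^\cO-\rd\langle\xi,\rd s\,s^{-1}\rangle$. Together with (\ref{forms}) and
(\ref{hat}), it gives $\Phi^*\Omega=\omega^\cO+\rd\lambda$, where
\be
\lambda=\langle\beta,L\rangle-\langle\hat\xi,\varkappa+R_-\beta\rangle
=\langle\beta,L+R_+\hat\xi\rangle-\langle\bar\xi,\varkappa\rangle
=\langle\bar\beta,p\rangle-\langle\bar\xi,\varkappa\rangle .
\ee
Substituting $\bar\beta=\rd q-\varkappa\cdot q$ and using (\ref{coad}), we obtain
$\lambda=\langle\rd q,p\rangle-\langle\chi,\varkappa\rangle$, as required.

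For (iii), fix a point of $\cZ$ at which $\chi=0$. At this point (ii) reads
$\Phi^*\Omega=\pi^*\omega-\langle\rd\chi\stackrel{\wedge}{,}\varkappa\rangle$. Since $Y\mapsto\bar Y$ is
surjective, the Hamiltonian vector of $f_\M$ has a lift $\tau$ to $\cZ$ with $\varkappa(\tau)=0$. We also
have $\rd\chi(\tau)=0$, because $f_\M$ is $K$-invariant. Hence
\be
(\Phi^*\Omega)(\tau,\,\cdot\,)=-\pi^*\rd f_\M=-\Phi^*\rd f .
\label{tau}\ee
The flow of $f'$ preserves $\cP_{\psi=0}$, which is contained in $\Phi(\cZ)$. By (i), there is a tangent
vector $\tau'$ with $\Phi_*\tau'=X_{f'}$. Evaluating (\ref{tau}) on $\tau'$ gives
\be
\{f',f\}=-\rd f(X_{f'})=\Omega(\Phi_*\tau,X_{f'})=\rd f'(\Phi_*\tau)=\rd f'_\M(\pi_*\tau)=\{f'_\M,f_\M\}.
\ee

Finally, $h(a^{-1}\cdot L)=h(L)$ by invariance. The proof of Proposition \ref{P2} lifts every solution in
$\M_{\chi=0}$, through any point of $\cZ$ over its initial value, to a curve that $\Phi$ maps to a free
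trajectory. This gives (iv) and completes the proof of Proposition \ref{P3}.

\section{Examples}

We first take the setting of \cite{FP}, but drop the non-degeneracy assumption. Let $\K$ be an Abelian
self-dual subalgebra of a self-dual $\G$, and let $R_\pm=R\pm\frac12\id$ be of type (I), with $R(q)$
vanishing on $\K$. We choose $B=G$. The map $(a,b)\mapsto(a,ba)$ identifies $D$ with $G\times G$, acting on
$G$ by $x\mapsto\gamma_1x\gamma_2^{-1}$. The derivative of $q\mapsto(q,(e,e^q))$ along $\kappa\in\K$ is
$v_{\kappa/2}+w_\kappa$, and so we can choose $F$ to contain the image of this map. Then
$F\simeq U\times\Gamma$, and Lemma \ref{L3} shows that $\Gamma$ is the connected subgroup of $G\times G$ with
\be
\Lie(\Gamma)=\bigl\{\bigl(\kappa+R_-(q)Y,\ \kappa+e^{-\ad_q}R_+(q)Y\bigr)\ \big|\
\kappa\in\K,\ Y\in\K^\perp\bigr\}.
\label{explicit}\ee
In particular, the right-hand side is a subalgebra that does not depend on $q$. The local diffeomorphism
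becomes
\be
\hat B=U\times\Gamma/K\to G,\qquad(q,\gamma K)\mapsto\gamma_1e^q\gamma_2^{-1},
\label{polar}\ee
and $\Gamma$ acts on the spin through $\gamma_1$. Every orbit in $\cP_{\psi=0}$ passes through a point lying
over $(e^q,\,p-R_+(q)\xi,\,\xi)$ with $\xi\in\cO\cap\K^\perp$.

The algebra (\ref{explicit}) is a graph over the first factor precisely when $R_-$ is invertible on
$\K^\perp$, which is the non-degeneracy condition of \cite{FP}. For the Alekseev-Meinrenken $r$-matrix of an
automorphism $\theta$ one has $R_+=\theta e^{\ad_q}R_-$ on $\K^\perp$. Then (\ref{explicit}) is the graph of
$\theta$, and $\Gamma$ acts by twisted conjugations. When (\ref{polar}) is injective, we recover Proposition 3
of \cite{FP} after relabeling the spin by $\theta$, now without assuming that $G$ is compact or simple.

For a degenerate example, let $\K$ be a Cartan subalgebra of a complex simple $\G$, with roots $\Sigma$ and
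root vectors normalized by $\langle X_\alpha,X_{-\alpha}\rangle=1$. Let $\Sigma'$ be the root subsystem
generated by some of the simple roots. One of the $r$-matrices of \cite{EV} acts on $X_\alpha$ by
$\frac12\coth\frac{\alpha(q)}{2}$ for $\alpha\in\Sigma'$, by $\frac12$ for the other positive roots and by
$-\frac12$ for the other negative roots. With $\xi=\sum_\alpha\xi_\alpha X_\alpha$, it yields the model
\be
H=\frac12\langle p,p\rangle-\frac18\sum_{\alpha\in\Sigma'}
\frac{\xi_\alpha\xi_{-\alpha}}{\sinh^2\frac{\alpha(q)}{2}}
\ee
studied in \cite{Li1}. If $\Sigma'\neq\Sigma$, then some spin components do not enter $L$, and the Lax
equation alone does not determine the motion. Formula (\ref{explicit}) gives
\be
\Gamma=\{(mn_-,mn_+)\mid m\in G',\ n_\pm\in N_\pm\},
\ee
where $G'N_\pm$ are the opposite parabolic subgroups whose Levi factor $G'$ has the roots $\Sigma'$.
Proposition \ref{P3} recovers the whole phase space, and (\ref{sol}) gives the motion of all spin components.

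In the triangular case $R_\pm=R$, again with $R$ vanishing on an Abelian self-dual $\K$, the group $D$ acts on
$B=\G$ by affine isometries. The same calculation gives
\be
\Lie(\Gamma)=\{(\kappa+R(q)Y,\ Y-[q,R(q)Y])\mid\kappa\in\K,\ Y\in\K^\perp\}.
\ee
The translation parts all vanish exactly when $R(q)$ inverts $\ad_q$ on $\K^\perp$, and then we get the
familiar reduction by the adjoint action.

Lastly, let $r$ be of type (II), with $\G$ self-dual, $C=\id$ and arbitrary $\K$. Here $B=A$ and
$D\simeq A_+\times A$. For $Y\in\A_+$ we have $R_+Y=0$, $R_-Y=-Y$ and $\bar Y=0$. Hence $\cL(q)$ contains the
ideal $\A_+\oplus0$, and $\Gamma=A_+\times\Gamma'$ for a subgroup $\Gamma'$ of the loop group. The reduction thus
has the double coset form known from Hitchin systems \cite{Abe}, although no algebraic curve has been assumed.

\section{On the absence of finite-dimensional projections in the elliptic case}

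One may ask whether the loop group could be replaced by a finite-dimensional space. We show that for the
elliptic models this is impossible within the projection method.

Let $M$ be a finite-dimensional real or complex manifold with a non-degenerate metric, on which a
finite-dimensional Lie group $I$ acts transitively by isometries. We assume that the isotropy algebra of each
$m\in M$ has a linear complement in $\Lie(I)$ whose elements $Y$ generate the geodesics $e^{tY}m$. This covers
all symmetric spaces of any signature, and in particular flat spaces and Lie groups with bi-invariant metrics.
Let $\K$ be a vector space with a non-degenerate scalar product. We call a map $Q$ from an open subset of $M$
to $\K$ a {\em position map} if
\begin{itemize}
\item[(a)] the kernels of $\rd Q$ are the tangent spaces of the orbits of a Lie subgroup $\Gamma\subset I$;
\item[(b)] for each $\kappa\in\K$, the gradient of $\langle\kappa,Q\rangle$ has squared length
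$\langle\kappa,\kappa\rangle$.
\end{itemize}
These conditions say that the particle positions label the orbits locally, and that the reduced kinetic energy
is $\frac12\langle p,p\rangle$. For $r$-matrices of types (I) and (III) on an Abelian self-dual subalgebra, the
function $[q,g]\mapsto q$ is locally a position map on $B$, since (\ref{forms}) gives
$\langle\rd q,\kappa\rangle=\langle\vartheta,a^{-1}\cdot\kappa\rangle$.

\begin{prop}\label{P4}
Let $W(q)=\sum_{j=1}^Nc_j\wp_j(\alpha_j(q))$, with constants $c_j$, affine functions $\alpha_j$ on $\K$ and
Weierstrass functions $\wp_j$ of arbitrary period lattices. Let $q(t)$ be the image of a geodesic of $M$ under a
position map, and suppose that it avoids the poles of the summands. If
$\frac12\langle\dot q,\dot q\rangle+W(q)$ is constant along $q(t)$, then $W(q(t))$ is constant.
\end{prop}

The proof uses the following theorem of Ax \cite{Ax}; see also \cite[Theorem 3.8]{Kir}. {\em Let $S$ be the
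product of a complex algebraic torus and an Abelian variety, and let $f$ be a non-constant germ of a holomorphic
curve in $\Lie(S)$. If $\exp_Sf$ does not lie in a coset of a proper algebraic subgroup, then the field
$\bC(f,\exp_Sf)$ has transcendence degree at least $\dim S+1$ over $\bC$.} The idea of using this theorem to
separate $\wp$ from functions defined implicitly by exponentials comes from work on definability, see
\cite{JKS} and the references there.

We first describe $q(t)$ near $t=0$ by a matrix equation. Write the geodesic as $e^{tY}m$. By (b), the gradient
of $\langle\kappa,Q\rangle$ has constant squared length, so its integral curves are geodesics. By polarization
of (b), $\rd Q$ maps this gradient to $\kappa$. Thus there is an injective linear map $\sigma:\K\to\Lie(I)$
with $Q(e^{\sigma(\kappa)}m)=q(0)+\kappa$ for small $\kappa$. By (a),
\be
\Lie(I)=\cS_1\oplus\cS_2\oplus\cS_3,
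\ee
where $\cS_1$ is a subspace of $\Lie(\Gamma)$, $\cS_2=\sigma(\K)$, and $\cS_3$ is the isotropy algebra of $m$.
The product of the three exponential maps is an analytic chart of $I$, and so
\be
e^{tY}=e^{X_1(t)}e^{X_2(t)}e^{X_3(t)},\qquad X_i(t)\in\cS_i,\quad X_i(0)=0,
\label{fact}\ee
with analytic germs $X_i$. Acting on $m$ and applying $Q$, we get $X_2(t)=\sigma(q(t)-q(0))$. By Ado's theorem we
may read (\ref{fact}) as an equation between matrices.

Next we bound a transcendence degree. Let $\bP$ be the algebraically closed field of convergent Puiseux series in
$t$. Consider the additive subgroup of $\bP$ generated by $t$ and by the entries and eigenvalues of the four
matrices $tY,X_1,X_2,X_3$. Choose a $\mathbb Z$-basis $y_1,\dots,y_n$ of it, and note that all $y_i$ vanish at
$t=0$. Let $\bE\subset\bP$ be the algebraic closure of $\bC(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})$. We claim that
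\be
\trdeg\bE\leq n+1,\qquad\hbox{and the components of $q$ and $\dot q$ belong to $\bE$.}
\label{claim}\ee

Let $\delta:\bE\to\bP$ be a $\bC$-linear derivation satisfying the $n+1$ conditions
\be
\delta t=0,\qquad\delta e^{y_i}=e^{y_i}\delta y_i\quad(i=1,\dots,n).
\label{der}\ee
Each of the four matrices has a Jordan form $X=P(\Lambda+N_0)P^{-1}$ over $\bE$, where $\Lambda$ is diagonal and
$N_0$ is a constant nilpotent matrix commuting with $\Lambda$. Hence $e^X=Pe^\Lambda e^{N_0}P^{-1}$ has entries
in $\bE$, and (\ref{der}) gives $\delta e^\Lambda=e^\Lambda\delta\Lambda$. With $T=(\delta P)P^{-1}$ and
$T'=P(\delta\Lambda)P^{-1}$ we have
\[
\delta X=[T,X]+T',\qquad\delta e^X=[T,e^X]+T'e^X,\qquad[T',X]=0 .
\]
It follows that $\delta e^X=(\rd\exp)_X(\delta X)$. Applying $\delta$ to (\ref{fact}), we see that the derivative
of the chart annihilates $(\delta X_1,\delta X_2,\delta X_3)$, where $\delta X_i\in\cS_i\otimes\bP$. This
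derivative is injective at $t=0$, hence also over $\bP$, and so $\delta X_i=0$. Then $\delta$ also annihilates the
eigenvalues, the $y_i$ and the $e^{y_i}$, that is, $\delta=0$.

A derivation is freely specified by its values on a transcendence basis of $\bE$. In these unknowns,
(\ref{der}) is a system of $n+1$ linear equations with coefficients in $\bE$, and we have shown that it has only
the zero solution. This proves the bound in (\ref{claim}). If $\delta t=0$ is replaced by $\delta t=1$, the system
has the solution $\rd/\rd t$. This solution is unique, and therefore takes its values in $\bE$. Since the
components of $q$ are affine functions of the entries of $X_2$, the claim (\ref{claim}) is proved.

Finally we apply Ax's theorem. The functions $\alpha_j(q(t))-\alpha_j(q(0))$ define a curve through the origin
in the product of the elliptic curves belonging to the $\wp_j$. Let $S_0$ be the smallest Abelian subvariety
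containing this curve, and put $k=\dim S_0$. The field $\bF\subset\bP$ generated over $\bC$ by the coordinates of
the curve contains $W(q(t))$, and $\trdeg\bF\leq k$. Together with $(e^{y_1},\dots,e^{y_n})$ we obtain a curve in
$S=(\bC^\times)^n\times S_0$. A connected algebraic subgroup of $S$ is the product of its two projections, because
a torus and an Abelian variety have no common non-trivial quotient. The independence of the $y_i$ and the
minimality of $S_0$ thus ensure that our curve lies in no coset of a proper algebraic subgroup. After a
substitution $t=s^l$ that makes the $y_i$ holomorphic, Ax's theorem yields
\be
\trdeg\bE\bF\geq n+k+1 .
\label{lower}\ee
On the other hand, (\ref{claim}) and the conservation of energy imply that $W(q(t))\in\bE\cap\bF$. If this
function were not constant, it would be transcendental over $\bC$, and we would have
$\trdeg\bE\bF\leq(n+1)+k-1$. This contradicts (\ref{lower}), and Proposition \ref{P4} is proved.

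The proposition applies directly to the spinless elliptic Calogero models of all root systems, with arbitrary
couplings. It also applies to the model of \cite{LiXu} associated with the elliptic $r$-matrix of any complex
simple Lie algebra, for which
\be
H=\frac12\langle p,p\rangle-\frac12\sum_{\alpha\in\Sigma}\wp(\alpha(q))\xi_\alpha\xi_{-\alpha}.
\ee
Indeed, take $\xi=X_\alpha+\mu X_{-\alpha}$ with $\mu\neq0$. The gradient of $H$ with respect to $\xi$ is then
proportional to $\xi$, so $\xi$ stays constant and $q$ moves in the potential $-\mu\wp(\alpha(q))$. If
$\alpha(p)\neq0$ initially, then this potential is not constant in time. The trajectory is therefore not the
image of a geodesic under any position map on any space $M$ as above.

\section{Discussion}

We have shown that all models obtained from dynamical $r$-matrices by the method of \cite{LiXu,Li1} are
Hamiltonian reductions of free motion. The free system depends only on the type of the $r$-matrix, on $G$ and on
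$C$. The rest of the $r$-matrix determines the symmetry group $\Gamma$ and the manifold $\hat B$, neither of which
depends on the spin orbit. In the setting of \cite{FP}, non-degeneracy is the condition for $\Gamma$ to act by
twisted conjugations.

The map $\hat B\to B$ need not be injective, and this is already seen for the standard hyperbolic $r$-matrix of
$SL(2,\bC)$ on its maximal domain. There $q$ and $-q$ are distinct positions of the model, while $e^q$ and
$e^{-q}$ are conjugate. Reducing the cotangent bundle of the open image of $\hat B$ would identify such points.
The use of $\hat B$ is what makes (\ref{main}) exact on the whole domain of the $r$-matrix.

Some questions lie outside our results. We used the standard definitions of a dynamical $r$-matrix, and did not
consider solutions of (\ref{CDYBE}) with higher order poles, or with non-invariant symmetric part or residue. We
did not count the independent constants of motion on the symplectic leaves. Finally, Proposition \ref{P4}
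concerns reductions in which the positions are functions on the configuration space, as in \cite{OP,KKS,FP}. It
does not address identifications of phase spaces that mix positions and momenta.

\appendix

\section{The operators $R_\pm$}

Here we prove Lemma \ref{L1}. Note first that, when $R_+-R_-=C$, the three equations in (\ref{mixed}) and
(\ref{pure}) are equivalent. Indeed, their left-hand sides differ by
\be
[CX,R_+Y]+C(R_+Y\cdot X)\qquad\hbox{and}\qquad[R_-X,CY]-C(R_-X\cdot Y),
\ee
which vanish by the equivariance of $C$. It is thus enough to check one of them for each type. The
$K$-equivariance of $R_\pm$ will be evident from the definitions.

For type (I), with $R_+=r$ and $R_-=-r^*$, the relations (\ref{Rpm}) are clear, and (\ref{CDYBE}) is
(\ref{pure}) with the upper sign.

For type (II), split a loop as $Y=Y_++Y_-$ into its parts with non-negative and negative powers of $z$, and define
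\be
(R_\pm Y)(z)=\pm CY_\mp(z)+\frac{1}{2\pi\ri}\oint_{|w|=\epsilon}\rho(q,z-w)Y(w)\rd w .
\ee
These operators are bounded and holomorphic in $q$. The integral term is holomorphic for $|z|<2\epsilon$, whence
$R_-\B\subset\A_+$. Clearly $R_+-R_-=C$ and $(R_+\hat\xi)(z)=r(q,z)\xi$. If $Y$ is holomorphic near the circle,
then
\be
(R_\pm Y)(z)=\frac{1}{2\pi\ri}\oint r(q,z-w)Y(w)\rd w,
\label{contour}\ee
where $|w|$ is slightly smaller than $|z|$ for $R_+$ and slightly larger for $R_-$. For such loops the second
relation in (\ref{Rpm}) follows from $r(z)^*=-r(-z)$. Now insert $X(z_2)$ and $Y(z_3)$ into (\ref{CDYBE}), write
$r(z_{23})^*=-r(z_{32})$, and integrate in $z_2$ and $z_3$ over circles with $|z_3|<|z_1|<|z_2|$, all radii being
close to $\epsilon$. By (\ref{contour}), the first three terms become
\[
[R_-X,R_+Y],\qquad R_-(R_+Y\cdot X),\qquad-R_+(R_-X\cdot Y),
\]
and the last three give $\Delta$. This is (\ref{mixed}). The identities extend to all of $\B$ by continuity, since
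Laurent polynomials are dense.

For type (III), write $X=u+\frac{\ri}{2}X'$ and $Y=u'+\frac{\ri}{2}Y'$ with $u,u',X',Y'\in\G$, and define
\be
R_+X=rX'=RX'+\tfrac{\ri}{2}X',\qquad R_-X=RX'-u .
\ee
The relations (\ref{Rpm}) and $R_+\hat\xi=r\xi$ are immediate. Since $C=\id$, we have
$Z=[R_+X,R_+Y]-[R_-X,R_-Y]$, which equals $\frac{\ri}{2}([RX',Y']+[X',RY'])$ modulo $\G$. Hence
\be
[R_+X,R_+Y]-R_+Z=[rX',rY']-r\bigl([RX',Y']+[X',RY']\bigr).
\ee
This is the first line of (\ref{CDYBE}) for $X'$ and $Y'$, and $\Delta$ is its second line. Thus (\ref{pure})
holds with the upper sign. \QED

\section{The two fibrations of the leaf $F$}

Here we prove Lemma \ref{L3}. For part (a), observe that the right translations of $D$ preserve the vector fields
(\ref{vw}) and so permute the leaves. Hence $\Gamma$ acts simply transitively on each non-empty fibre of
$F\to U$. Choose a linear right inverse $s:\K^*\to\B$ of $Y\mapsto\bar Y$. Every smooth path $q(t)$ in $U$ can be
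lifted, from any initial point, to a path tangent to $E$ by solving
\be
\dot gg^{-1}=\bigl(R_-(q)s(\dot q),\,s(\dot q)\bigr).
\ee
As $U$ is connected, $F\to U$ is a surjective submersion. The tangent space of its fibre at $(q,g)$ is
$\cL(q)g$. The space $\cL(q)$ is closed and complemented, and it is a subalgebra by Lemma \ref{L2}.

Any two points $(q,g)$ and $(q',g')$ of $F$ are related by a composition of local flows of the fields
$v_\kappa+w_Y$. Such a composition preserves $E$ and commutes with the right translations. It therefore sends
$(q,g\gamma)$ to $(q',g'\gamma)$ for all $\gamma\in D$, and its derivative sends $\cL(q)g$ onto $\cL(q')g'$.
Consequently $\cL:=\Ad_g^{-1}\cL(q)$ is the same for all points of $F$. Let $\Gamma_0$ be the connected Lie
subgroup of $D$ with Lie algebra $\cL$. Its orbits through points of $F$ are the connected components of the
fibres, so $\Gamma_0\subset\Gamma$, and the constancy of $\cL$ shows that $\Gamma$ normalizes $\Gamma_0$. Declaring
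$\Gamma_0$ to be open makes $\Gamma$ a Lie subgroup. Local sections of $F\to U$ then provide the trivializations of
a principal $\Gamma$-bundle.

For part (b), the last formula in (\ref{forms}) shows that $\phi$ is a submersion whose kernel is spanned by the
$v_\kappa$. The orbits of the free $K$-action are thus the connected components of the fibres of $\phi$. In
particular, they are closed in $F$. For a local section $\sigma:N\to F$ of $\phi$, the map
$(k,x)\mapsto k\sigma(x)$ is an injective local diffeomorphism of $K\times N$ into $F$. These maps provide charts
on $\hat B$ and local trivializations of $F\to\hat B$, and in these charts $\hat B\to B$ is the identity.

It remains to verify that $\hat B$ is Hausdorff. Two points that cannot be separated lie over the same $x\in B$.
Represent them by $\sigma(x)$ and $\sigma'(x)$, with local sections $\sigma$ and $\sigma'$. Then there are
$x_n\to x$ and $k_n\in K$ with $\sigma'(x_n)=k_n\sigma(x_n)$. Comparing the $D$-components, we see that $k_n$
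converges in $G$, and hence its action on $\K^*$ converges as well. Let $I_n$ be the segment from $x_n$ to $x$ in a
chart of $B$. The path $k_n\sigma(I_n)$ is tangent to $E$, starts at $\sigma'(x_n)$, and shrinks to $\sigma'(x)$ in
$U\times D$ as $n\to\infty$. For large $n$ it therefore lies in the plaque through $\sigma'(x)$ of a fixed foliation
chart. It follows that the end points $k_n\sigma(x)$ converge to $\sigma'(x)$ in the topology of $F$. Since the
$K$-orbits are closed, $\sigma'(x)\in K\sigma(x)$, and the two points of $\hat B$ coincide. \QED

\begin{thebibliography}{99}

\bibitem{OP}
M.A. Olshanetsky and A.M. Perelomov, Classical integrable finite-dimensional systems related to Lie algebras,
Phys. Rep. 71 (1981) 313.

\bibitem{KKS}
D. Kazhdan, B. Kostant and S. Sternberg, Hamiltonian group actions and dynamical systems of Calogero type,
Comm. Pure Appl. Math. 31 (1978) 481.

\bibitem{Feld}
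G. Felder, Conformal field theory and integrable systems associated to elliptic curves,
in: Proc. ICM Z\"urich 1994, Birkh\"auser, 1995.

\bibitem{EV}
P. Etingof and A. Varchenko, Geometry and classification of solutions of the classical dynamical Yang-Baxter
equation, Commun. Math. Phys. 192 (1998) 77, q-alg/9703040.

\bibitem{ABB}
J. Avan, O. Babelon and E. Billey, The Gervais-Neveu-Felder equation and the quantum Calogero-Moser systems,
Commun. Math. Phys. 178 (1996) 281.

\bibitem{LiXu}
L.-C. Li and P. Xu, A class of integrable spin Calogero-Moser systems,
Commun. Math. Phys. 231 (2002) 257, math/0105162.

\bibitem{Li1}
L.-C. Li, A family of hyperbolic spin Calogero-Moser systems and the spin Toda lattices,
Comm. Pure Appl. Math. 57 (2004) 791, math-ph/0506028.

\bibitem{Varna}
L. Feh\'er and B.G. Pusztai, Spin Calogero models and dynamical $r$-matrices, math-ph/0511059.

\bibitem{FP}
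L. Feh\'er and B.G. Pusztai, Spin Calogero models obtained from dynamical $r$-matrices and geodesic motion,
Nucl. Phys. B 734 (2006) 304, math-ph/0507062.

\bibitem{AM}
A. Alekseev and E. Meinrenken, Clifford algebras and the classical dynamical Yang-Baxter equation,
Math. Res. Lett. 10 (2003) 253.

\bibitem{Res}
N. Reshetikhin, Degenerate integrability of spin Calogero-Moser systems and the duality with the spin
Ruijsenaars systems, Lett. Math. Phys. 63 (2003) 55, math/0202245.

\bibitem{Hoch}
S. Hochgerner, Singular cotangent bundle reduction and spin Calogero-Moser systems, math/0411068.

\bibitem{FP07}
L. Feh\'er and B.G. Pusztai, A class of Calogero type reductions of free motion on a simple Lie group,
math-ph/0609085.

\bibitem{FP15}
L. Feh\'er and B.G. Pusztai, Generalized spin Sutherland systems revisited, arXiv:1501.03085.

\bibitem{GN}
A. Gorsky and N. Nekrasov, Elliptic Calogero-Moser system from two dimensional current algebra,
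hep-th/9401021.

\bibitem{Nekr}
N. Nekrasov, Holomorphic bundles and many-body systems, Commun. Math. Phys. 180 (1996) 587.

\bibitem{Abe}
R. Abedin, The $r$-matrix structure of Hitchin systems via loop group uniformization, arXiv:2401.01327.

\bibitem{RSTS}
A.G. Reyman and M.A. Semenov-Tian-Shansky, Reduction of Hamiltonian systems, affine Lie algebras and Lax
equations, Invent. Math. 54 (1979) 81.

\bibitem{LiuXu}
Z.-J. Liu and P. Xu, Dirac structures and dynamical $r$-matrices, math/9903119.

\bibitem{Lu}
J.-H. Lu, Classical dynamical $r$-matrices and homogeneous Poisson structures on $G/H$ and $K/T$,
math/9909004.

\bibitem{KS}
E. Karolinsky and A. Stolin, Classical dynamical $r$-matrices, Poisson homogeneous spaces, and Lagrangian
subalgebras, math/0110319.

\bibitem{Alv}
D. \'Alvarez, Lagrangian structures, $r$-matrices and Poisson brackets, arXiv:2611.22832.

\bibitem{Li2}
L.-C. Li, A class of integrable spin Calogero-Moser systems II: exact solvability, math-ph/0506026.

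\bibitem{PS}
A. Pressley and G. Segal, Loop Groups, Oxford University Press, 1986.

\bibitem{Lang}
S. Lang, Fundamentals of Differential Geometry, Springer, 1999.

\bibitem{Ax}
J. Ax, Some topics in differential algebraic geometry I: Analytic subgroups of algebraic groups,
Amer. J. Math. 94 (1972) 1195.

\bibitem{Kir}
J. Kirby, The theory of the exponential differential equations of semiabelian varieties,
Selecta Math. 15 (2009) 445, arXiv:0708.1352.

\bibitem{JKS}
G. Jones, J. Kirby and T. Servi, Local interdefinability of Weierstrass elliptic functions,
arXiv:1402.3963.

\end{thebibliography}

\end{document}
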